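\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wP}{\widetilde{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title[Periods of elliptic surfaces without degenerations]
{Periods of elliptic surfaces with $p_g=q=1$\\ without degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engel, Greer and Ward showed that the period map of elliptic surfaces with
$p_g=q=1$ is dominant but not birational. We give a short proof of both
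statements which takes place near one smooth surface. The failure of generic
Torelli comes from the reflection attached to a section disjoint from the
zero section.
\end{abstract}

\maketitle

\section{Introduction}

How much of a variety is remembered by the periods of its holomorphic forms?
A K3 surface is determined by them. Elliptic surfaces with $p_g=q=1$ also
carry a single holomorphic $2$-form, but Engel, Greer and Ward \cite{EGW}
found that its periods determine a general such surface only up to a finite,
nontrivial ambiguity. Their proof passes through the boundary of the moduli
space. We show that the result can be seen, with little work, in the interior.

Throughout, $\pi\colon S\to C$ is a smooth, complex projective, relatively
minimal elliptic surface with a zero section $s$, such that $g(C)=1$ and
$\chi_{\rm top}(S)=12$. Its Hodge bundle has degree one, so it equals
$L=\cO_C(p)$ for a unique point $p\in C$. We have $K_S=\pi^*L$. Thus $S$
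has a nonzero holomorphic $2$-form $\omega$, unique up to scale, whose
divisor is the {\it canonical fiber} $E:=\pi^{-1}(p)$. Let $F$ be the coarse
moduli space of these surfaces. It is irreducible of dimension $10$.

Write $f$ for the class of a fiber. The lattice
$\{s,f\}^\perp\subset H^2(S,\Z)$ is isometric to the even unimodular lattice
$\Lambda$ of signature $(2,10)$. Put $\Gamma:=O(\Lambda)$ and
$$\bD:=\{[w]\in\bP(\Lambda\otimes\C)\mid w\cdot w=0,\ w\cdot\overline w>0\},$$
an open subset of a smooth $10$-dimensional quadric. The {\it period map}
$P\colon F\to\bD/\Gamma$ takes $S$ to $[\omega]$. Its target is an
irreducible variety and $P$ is algebraic \cite{BB,Bor}. We reprove the two
main results of \cite{EGW}.

\begin{theorem}[Engel--Greer--Ward]\label{thm:dom}
The image of $P$ is Zariski dense in $\bD/\Gamma$.
\end{theorem}

Since the dimensions agree, a general fiber of $P$ is then finite, of
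cardinality $\deg P$.

\begin{theorem}[Engel--Greer--Ward]\label{thm:deg}
The degree of $P$ is at least $2$.
\end{theorem}

Both theorems will follow from looking at the small deformations of the surface
\begin{equation}\label{eq:example}
S_0\colon\ y^2=x^3+(u^2+v+k)x+v^2
\qquad\text{over}\qquad C\colon\ v^2=u^3+1,
\end{equation}
where $k\in\C$ is general.

For Theorem \ref{thm:dom}, the relevant feature of $S_0$ is that its
$j$-function is unramified at $p$. One exact sequence then shows that the
periods identify a neighborhood of $S_0$ in moduli with an open subset of $\bD$.

For Theorem \ref{thm:deg}, the relevant feature is the section $(x,y)=(0,v)$,
which is disjoint from $s$. It gives an algebraic class of square $-2$ in
$\Lambda$. The reflection in this class belongs to $\Gamma$ and fixes the
period point of $S_0$. So the quotient map $\bD\to\bD/\Gamma$ folds our
neighborhood in two.

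\subsection*{History of the result}
Saito \cite{Sai} stated an infinitesimal Torelli theorem covering these
surfaces when $j$ is nonconstant. Ikeda \cite{Ike} found counterexamples, and
observed that their $j$-function is ramified at $p$; see also Kloosterman
\cite{Klo}. Engel, Greer and Ward \cite{EGW} proved Theorems \ref{thm:dom}
and \ref{thm:deg} by computing the limit mixed Hodge structures of two kinds
of degeneration, and showing that each kind dominates a boundary divisor of a
toroidal extension of $\bD/\Gamma$.

The work closest to ours is that of Greer and Zhang \cite{GZ}, who reproved
Theorem \ref{thm:dom} by deducing infinitesimal Torelli from the
Kodaira--Spencer map at the canonical fiber. Proposition
\ref{prop:criterion} is their criterion, and we include its short proof.
They apply it to surfaces built from the Hesse pencil by quotient and base
change, and to the modular surface for $\Gamma_0(11)$, in each case after
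locating the canonical fiber. Our simplification of this half is to remove
those constructions: in the coordinates of Section \ref{sec:chart}, the
canonical fiber lies at infinity and the criterion reads $2b_1\neq3$.

Alexeev and Zhang \cite{AZ} have recently proved the much finer result
$\deg P=121576$, which we do not recover. Their argument uses Theorem
\ref{thm:dom}, a correspondence with K3 surfaces, and Borcherds' modularity
theorem. They also report work in progress of Greer and Zhang obtaining
$\deg P\geq3$ from a third degeneration.

To our knowledge, the reflection argument for Theorem \ref{thm:deg} is new.
The general plan of disproving generic Torelli by ramification at an interior
point goes back at least to Catanese's work on surfaces with $K^2=p_g=1$
\cite{Cat}. In our case the local period map is unramified, and the
ramification comes from $\Gamma$.

\section{A chart of the moduli space}\label{sec:chart}

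We recall the theory of Weierstrass forms \cite{Del,Kas}. Let $T$ be a
$\C$-scheme. A line bundle $L$ on $T$ and sections $a\in H^0(L^4)$,
$b\in H^0(L^6)$ define a family of cubics
$$\{y^2=x^3+ax+b\}\subset\bP_T(L^2\oplus L^3\oplus\cO)$$
with a section at infinity. Its projection to $T$ satisfies
$\pi_*\cO=\cO_T$. The family and its section determine $(L,a,b)$ up to
isomorphism. Each $S\in F$ is the minimal resolution of such a family over
$T=C$, with $L=\cO_C(p)$.

Put the base $(C,p)$ in Weierstrass form too, with $p$ at infinity. Then
$S$ is described by twelve coefficients:
\begin{equation}\label{eq:coeff}
\begin{aligned}
v^2&=u^3+g_4u+g_6,\\
a&=a_0u^2+a_1v+a_2u+a_4,\\
b&=b_0u^3+b_1uv+b_2u^2+b_3v+b_4u+b_6.
\end{aligned}
\end{equation}
The rescaling $(u,v,x,y)\mapsto(\mu^2u,\mu^3v,\lambda^2x,\lambda^3y)$
changes them by
\begin{equation}\label{eq:scale}
g_i\mapsto\mu^ig_i,\qquad a_i\mapsto\nu^2\mu^ia_i,\qquad
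b_i\mapsto\nu^3\mu^ib_i,\qquad\text{where }\nu:=(\lambda/\mu)^2.
\end{equation}
When $a_0,a_1,b_0$ are invertible, exactly one pair $(\mu,\nu)$, namely
$\nu=a_0/b_0$ and $\mu=1/(\nu^2a_1)$, brings the coefficients to the form
\begin{equation}\label{eq:normal}
a_0=b_0=:c,\qquad a_1=1.
\end{equation}
Ten coefficients remain.

The function $z:=u/v$ is a local coordinate at $p$, and
$z^2u=z^3v=1+O(z^4)$. Near $p$, the Weierstrass coordinates on the fibers
are $(z^2x,z^3y)$ and, assuming \eqref{eq:normal}, the Weierstrass
coefficients are
$$z^4a=c+z+O(z^2),\qquad z^6b=c+b_1z+O(z^2).$$
So the fiber over $p$ is smooth if $c(4c+27)\neq0$, and then
\begin{equation}\label{eq:j}
a^3/b^2=c+(3-2b_1)z+O(z^2).
\end{equation}

\begin{definition}
Let $U\subset\C^{10}$ be the Zariski open set of coefficients satisfying
\eqref{eq:normal} for which the base curve and the Weierstrass surface are
smooth, and
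$$c\,(4c+27)(3-2b_1)\neq0.$$
The Weierstrass surfaces form a smooth projective family $(S_t)_{t\in U}$.
\end{definition}

\begin{proposition}\label{prop:example}
For general $k$, equation \eqref{eq:example} defines a point $t_0\in U$.
\end{proposition}

\begin{proof}
Here $b=u^3+1$, so $c=1$ and $b_1=0$. It remains to see that the surface is
smooth. This is automatic along $s$ and along the smooth fiber over $p$.
On $(C\setminus p)\times\C^2$, varying $k$ gives a pencil with base locus
in $\{x=0\}$. By Bertini's theorem, a singular point of the general member
has $x=0$. The equation and its derivatives in $y$ and $x$ then give
$y=v=u^2+k=0$. Hence $u^3=-1$ and $k^3=-1$, which we may exclude.
\end{proof}

\begin{proposition}\label{prop:chart}
The map $U\to F$ is injective, and so is the Kodaira--Spencer map
$\kappa\colon T_tU\to H^1(S_t,T_{S_t})$ at every $t\in U$.
\end{proposition}

\begin{proof}
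Let $R$ be $\C$ or $\C[\epsilon]/(\epsilon^2)$. We claim that an $R$-point
of $U$ is determined by the isomorphism class of its fibration $S\to C$ over
$R$, with its section. These data determine $L$, and hence $p$, which is the
zero scheme of a generator of $H^0(C,L)\simeq R$. Apply the uniqueness of
Weierstrass forms first to $(C,p)$ over $\Spec R$, and then to $(S,s)$ over
$C$. Since $\Aut(L)=R^\times$, the coefficients \eqref{eq:coeff} are
determined up to \eqref{eq:scale}, with $\lambda,\mu\in R^\times$. The
normalization \eqref{eq:normal} forces $\nu=\mu=1$. This proves the claim,
and the case $R=\C$ is the first assertion.

Now let $\xi\in T_tU$ satisfy $\kappa(\xi)=0$, and view $\xi$ as a point over
$R=\C[\epsilon]/(\epsilon^2)$. There is an isomorphism
$S_\xi\simeq S_t\times\Spec R$ which is the identity modulo $\epsilon$. It
respects the fibrations, because it is the identity on topological spaces and
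the structure sheaf of each base is $\pi_*\cO$. It respects the sections,
because the normal bundle of $s\subset S_t$ has degree $-1$, so that $s$ has
no nontrivial first-order deformation in $S_t$. By the claim, $\xi=0$.
\end{proof}

\section{Dominance of the period map}

\begin{proposition}[cf.\ \cite{GZ}]\label{prop:criterion}
Let $S\in F$. If $E$ is smooth and $j\colon C\to\bP^1$ is unramified at $p$,
then contraction with $\omega$ is an injection
$H^1(S,T_S)\to H^1(S,\Omega^1_S)$.
\end{proposition}

\begin{proof}
Since $\omega$ has divisor $E$, contraction identifies $T_S$ with
$\Omega^1_S(-E)$ and gives an exact sequence
$$0\to T_S\xrightarrow{\ \omega\ }\Omega^1_S\to\Omega^1_S|_E\to0.$$
So we must show that every section of $\Omega^1_S|_E$ extends to $S$.
Consider the conormal sequence
$$0\to N_{E/S}^\vee\to\Omega^1_S|_E\to\Omega^1_E\to0,$$
whose outer terms are trivial line bundles. Its extension class is, up to
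sign, the Kodaira--Spencer class of $\pi$ at $p$. This is nonzero, for
otherwise the fibers, and with them $j$, would be constant to first order
at $p$.

A section of $\Omega^1_S|_E$ with nonzero image in $H^0(\Omega^1_E)$ would
split the sequence. Hence $H^0(\Omega^1_S|_E)=H^0(N_{E/S}^\vee)$. This line is
spanned by the restriction of the global $1$-form $\pi^*(du/v)$.
\end{proof}

Over a ball $B\subset U$, we may identify the local system $\{s,f\}^\perp$
with $\Lambda$. This lifts $P$ to a map $\wP\colon B\to\bD$. By Griffiths
\cite{Gri}, $\wP$ is holomorphic, and for $\xi\in T_tU$ the derivative
$d\wP(\xi)\in\operatorname{Hom}(H^{2,0}(S_t),H^{1,1}(S_t))$ sends $\omega$
to its contraction with $\kappa(\xi)$.

\begin{theorem}\label{thm:local}
The map $\wP\colon B\to\bD$ is a local biholomorphism.
\end{theorem}

\begin{proof}
Let $t\in B$. The canonical fiber of $S_t$ is smooth. The function
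$j=1728\cdot4a^3/(4a^3+27b^2)$ is a M\"obius transform of $a^3/b^2$, so it is
unramified at $p$ by \eqref{eq:j}. Propositions \ref{prop:chart} and
\ref{prop:criterion} show that $d\wP$ is injective at $t$. Both $B$ and
$\bD$ have dimension $10$, so the inverse function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
The set $U$ is nonempty by Proposition \ref{prop:example}. By Theorem
\ref{thm:local}, the image of $P$ contains a nonempty Euclidean open subset
of $\bD/\Gamma$, and any such subset is Zariski dense.
\end{proof}

\begin{remark}
As $U$ is dense in $F$, we have also shown that a general $S\in F$ satisfies
infinitesimal Torelli.
\end{remark}

\section{A section and its reflection}

\begin{proposition}\label{prop:root}
The surface $S_0$ has a divisor class $r\in\{s,f\}^\perp$ with $r^2=-2$.
\end{proposition}

\begin{proof}
The solution $(x,y)=(0,v)$ of \eqref{eq:example} defines a section $s'$. It is
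disjoint from $s$, because $v$ is regular on $C\setminus p$, while over $p$
its coordinates are $(z^2x,z^3y)=(0,1)$. Since $[K_{S_0}]=f$, adjunction gives
$s^2=(s')^2=-1$. Let $r$ be the orthogonal projection of $s'$ to
$\{s,f\}^\perp$, as in \cite{Shi}:
$$r:=s'-s-f.$$
Indeed $r\cdot f=1-1=0$ and $r\cdot s=0+1-1=0$. Therefore
$r^2=r\cdot s'=-1-0-1=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Choose a ball $B\subset U$ around $t_0$ and a lift $\wP\colon B\to\bD$, so that
$r$ becomes a vector of $\Lambda$. The reflection
$$\rho(w):=w+(w\cdot r)\,r$$
lies in $\Gamma$. Its eigenspaces are $r^\perp$ and $\C r$. As $r$ is not
isotropic, the fixed locus of $\rho$ in $\bD$ is the hyperplane section
$H:=\bD\cap\bP(r^\perp)$. Because $r$ is a divisor class on $S_0$, it is
orthogonal to $\omega$, and so $\wP(t_0)\in H$.

By Theorem \ref{thm:local}, both $\wP(B)$ and $\rho(\wP(B))$ are open
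neighborhoods of $\wP(t_0)$. Since $H$ is nowhere dense, the open set
$$V:=\bigl(\wP(B)\cap\rho(\wP(B))\bigr)\setminus H$$
is nonempty. Given $[w]\in V$, choose $t,t'\in B$ with
$$\wP(t)=[w],\qquad\wP(t')=[\rho(w)].$$
These two points of $\bD$ are different, so $t\neq t'$. By Proposition
\ref{prop:chart}, $S_t$ and $S_{t'}$ are distinct points of $F$. They have
the same image under $P$, since $\rho\in\Gamma$.

Thus every fiber of $P$ over the image of $V$ has at least two points. That
image is a nonempty Euclidean open subset of $\bD/\Gamma$, so it meets the
dense Zariski open set over which the fibers have exactly $\deg P$ points.
\end{proof}

\begin{remark}
The argument does not apply to elliptic K3 surfaces, in agreement with their
Torelli theorem. There, a section $s'$ disjoint from $s$ projects to the
primitive class $s'-s-2f$ of square $-4$, and the reflection in this class
does not preserve the unimodular lattice $\{s,f\}^\perp$.
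\end{remark}

\end{document}
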